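\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\one}{\mathbf{1}}
\newcommand{\var}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Chapman--Enskog expansion without cutoff]
{Exact order of divergence of the Chapman--Enskog expansion for linearized Boltzmann equations without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide for which long-range interactions the Chapman--Enskog expansion of the linearized Boltzmann equation converges. For a collision kernel of homogeneity $\gamma>-3$ with an angular singularity of order $\alpha\in(0,2)$, it converges if and only if $\gamma+\alpha\ge1$. Below this threshold the series of every hydrodynamic mode has Gevrey order exactly $(1-\gamma-\alpha)/2$. In particular the expansion diverges for every inverse power potential $r^{-p}$, $p>1$, with exact order $1/p$, in contrast with McLennan's convergence theorem for hard spheres. When $0\le\gamma+\alpha<1$, which covers $p\ge2$, we also prove that the divergent series are Borel summable to the true dispersion relations. The proofs develop the velocity dependent angular truncation of Mouhot and Strain, and combine it with a sectorial estimate of sharp angle and a Phragm\'en--Lindel\"of argument in the wave number.
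\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Chapman--Enskog method derives the Euler, Navier--Stokes and Burnett equations from the Boltzmann equation, as the first terms of an infinite series. We study whether this series converges for the linearized equation with long-range forces. The answer turns out to depend on the exponent that Mouhot and Strain~\cite{MS} identified in their work on the spectral gap. We first fix the setting.

\subsection{The Boltzmann equation}
The density $f(t,x,v)$ of a rarefied gas in dimension three solves $\partial_tf+v\cdot\nabla_xf=Q(f,f)$, where
\[
Q(F,G)(v)=\int_{\R^3\times\mathbb S^2}B\,\big[F(v_*')G(v')-F(v_*)G(v)\big]\,dv_*\,d\sigma,
\]
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v'.
\]
Let $\theta$ be the angle between $\sigma$ and $v-v_*$. Throughout the paper
\begin{equation}\label{B}
B=|v-v_*|^\gamma\,b(\cos\theta),\qquad \lim_{\theta\to0}\theta^{2+\alpha}\,b(\cos\theta)\in(0,\infty),
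\end{equation}
with $\gamma>-3$ and $0<\alpha<2$. The function $b\ge0$ is bounded outside every neighborhood of $\theta=0$ and, after the usual symmetrization, vanishes for $\theta>\pi/2$. We set
\[
s=\frac\alpha2,\qquad \kappa=\gamma+\alpha,\qquad \beta=\max\Big\{0,\frac{1-\kappa}2\Big\}.
\]
A repulsive potential $r^{-p}$ with $p>1$ gives such a kernel, with $\gamma=1-4/p$ and $\alpha=2/p$ (see~\cite{Ce}). In that case $\beta=1/p$.

\subsection{Linearized Boltzmann collision operator}
Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. For $f=\mu(1+h)$ the linearized equation is
\[
\partial_th+v\cdot\nabla_xh+Lh=0,\qquad Lh=-\mu^{-1}\big[Q(\mu,\mu h)+Q(\mu h,\mu)\big].
\]
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of the complex space $L^2(\mu\,dv)$. We also write $\jb v=(1+|v|^2)^{1/2}$ and
\[
\|h\|_{(a)}=\big\|\jb v^{\kappa/2}e^{a|v|^2}h\big\|.
\]
The form $D(h,\psi)=(Lh,\psi)$ is Hermitian and non-negative. Its null space is $\cN=\mathrm{Span}\{1,v_1,v_2,v_3,|v|^2\}$. Let $P$ be the orthogonal projection on $\cN$ and $P^\perp=I-P$. We use the following coercivity theorem~\cite[Theorem~1.1]{MS} (see also~\cite{GS,AMUXY}): under~\eqref{B} there is $c>0$ such that
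\begin{equation}\label{MS}
D(h):=D(h,h)\ge c\,\|P^\perp h\|_{(0)}^2 .
\end{equation}
We split $D=D_0-K$ into the Hermitian forms given by
\[
D_0(h)=\frac12\int B\,\mu\mu_*\,|h'-h|^2,\qquad K(h,\psi)=\int Q(\mu h,\mu)\,\bar\psi\,dv .
\]
Let $\cD$ be the completion of $C_c^\infty(\R^3)$ for the norm $\|h\|_\cD^2=D_0(h)+\|h\|_{(0)}^2$. The equation $Lh=S$ means that $h\in\cD$ and $D(h,\psi)=(S,\psi)$ for all $\psi\in\cD$.

\subsection{The Chapman--Enskog expansion}
Consider solutions depending on $x$ through $x_1$ only. The Chapman--Enskog method looks for formal power series $\Phi(\tau)$ and $A(\tau)=\sum_{n\ge1}A_n\tau^n$ such that, with $U=Ph$,
\[
h=\Phi(\partial_{x_1})U,\qquad \partial_tU=-A(\partial_{x_1})U .
\]
The matrices $A_1,A_2,A_3$ give the Euler, Navier--Stokes and Burnett terms. On a plane wave $e^{ikx_1}$ one has $\tau=ik$, and $k$ plays the role of the Knudsen number.

Diagonalizing $A(\tau)$ amounts to solving $(L+\tau v_1)h(\tau)=\lambda(\tau)h(\tau)$ with formal series $h(\tau)=\sum_{n\ge0}h_n\tau^n$ and $\lambda(\tau)=\sum_{n\ge1}\lambda_n\tau^n$. Explicitly,
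\begin{equation}\label{rec}
Lh_n+v_1h_{n-1}=\sum_{j=1}^n\lambda_jh_{n-j},\qquad (h_n,h_0)=0\qquad(n\ge1).
\end{equation}
Here $h_0\in\cN$ is a real unit eigenvector of $Pv_1P$ with eigenvalue $\lambda_1$. It is proportional to one of the following functions:
\begin{itemize}
\item $v_2$, with $\lambda_1=0$ (the \emph{shear mode}; $v_3$ gives the same $\lambda_n$);
\item $|v|^2-5$, with $\lambda_1=0$ (the \emph{heat mode});
\item $|v|^2\pm\sqrt{15}\,v_1$, with $\lambda_1=\pm\sqrt{5/3}$ (the \emph{sound modes}).
\end{itemize}
We solve~\eqref{rec} in the symmetry class $\cH$ of $h_0$. For the heat and sound modes $\cH$ consists of the functions of $(v_1,v_2^2+v_3^2)$, and for the shear mode it consists of $v_2$ times such functions. The operators $L$, $v_1$, $P$ preserve $\cH$, and $\lambda_1$ is a simple eigenvalue of $Pv_1P$ on $\cN\cap\cH$. For the shear mode $\lambda(\tau)$ is itself a diagonal entry of $A(\tau)$, and $-\lambda_2$ is the viscosity.

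\subsection{Previous results and motivations}
The question of convergence is as old as the method, and it is closely tied to Hilbert's sixth problem; see the survey~\cite{GK}. Grad~\cite{Grad1} established the asymptotic character of the expansion. McLennan~\cite{McL} proved that for hard spheres the linearized expansion converges for small $k$. His proof uses analytic perturbation theory and depends on the collision frequency growing as fast as $|v|$. Gavassino~\cite{Gav} obtained convergence in relativistic kinetic theories with a spectral gap, where the velocity is bounded.

The hydrodynamic eigenvalues of $L+ikv_1$ were constructed by Ellis and Pinsky~\cite{EP} for cutoff hard potentials. Later works~\cite{YY,GL} treat more general operators with a spectral gap. The expansions at $k=0$ in these works do not decide whether the full series converges.

Divergence has been proved for model equations. Santos, Brey and Dufty~\cite{SBD} treated uniform shear flow for the nonlinear BGK model. Kogelbauer and Karlin~\cite{KK} showed factorial divergence for a linear one-dimensional BGK model, and Kooshkbaghi~\cite{Koo} obtained the large order behavior and the Borel summability for the same model. These last two works are the closest to ours. They rely on an explicit dispersion relation.

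For the Boltzmann operator with inverse power forces there is no such formula, and we know of no published result on the question. Since $\kappa=1-2/p<1$, the estimate~\eqref{MS} always falls short of controlling the perturbation $\tau v_1$. This suggests divergence but does not prove it. The recursion~\eqref{rec} has no sign, and $L^{-1}$ does not preserve positivity, so one has to exclude cancellations at all orders.

\subsection{Main theorems}
We begin with the upper bound.

\begin{theorem}\label{T1}
Let $B$ satisfy~\eqref{B}. For each mode, \eqref{rec} has a unique solution with $h_n\in\cD\cap\cH$. It is real, and there are $a,C>0$ such that
\[
|\lambda_n|+\big\|e^{a|v|^2}h_n\big\|\le C^n\,(n!)^\beta\qquad(n\ge1).
\]
\end{theorem}

Our main result is that the exponent $\beta$ is exact.

\begin{theorem}\label{T2}
Let $B$ satisfy~\eqref{B} with $\gamma+\alpha<1$. Then for each of the shear, heat and sound modes
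\[
\limsup_{n\to\infty}\frac{\log|\lambda_n|}{n\log n}=\frac{1-\gamma-\alpha}2 .
\]
\end{theorem}

When there is a spectral gap, the divergent series still determines the true eigenvalue.

\begin{theorem}\label{T3}
Let $B$ satisfy~\eqref{B} with $0\le\gamma+\alpha<1$. Fix a mode and an angle $\phi_0\in(0,\pi/2)$. There are $r_0,C>0$ and a holomorphic function $\lambda^*$ on
\[
\Sigma=\{0<|\tau|<r_0,\ |\arg\tau-\pi/2|<\phi_0\}
\]
with the following properties. For $\tau\in\Sigma$, the number $\lambda^*(\tau)$ is an eigenvalue of $L+\tau v_1$, with an eigenfunction $h_0+O(|\tau|)$ in $\cD$ (the equation holding in the sense of distributions). Moreover
\begin{equation}\label{gev}
\Big|\lambda^*(\tau)-\sum_{n=1}^N\lambda_n\tau^n\Big|\le\big(C\,N^\beta\,|\tau|\big)^{N+1}\qquad(N\ge1).
\end{equation}
\end{theorem}

\subsection{Consequences on the hydrodynamic expansion}
Suppose $\gamma+\alpha\ge1$. By Theorem~\ref{T1} all five modes converge near $\tau=0$. This case is the direct analogue of McLennan's theorem. If $H(\tau)$ has the five series $h(\tau)$ as columns, then $PH(\tau)$ is invertible near $0$, and
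\[
\Phi=H(PH)^{-1},\qquad A=(PH)\,\mathrm{diag}(\lambda)\,(PH)^{-1}
\]
converge as well. If $\gamma+\alpha<1$, the shear entry of $A$ diverges by Theorem~\ref{T2}. Hence \emph{the Chapman--Enskog expansion has a positive radius of convergence if and only if $\gamma+\alpha\ge1$.}

For the potential $r^{-p}$ it diverges for every $p>1$, with Gevrey order exactly $1/p$. Hard spheres, formally $p=\infty$, lie exactly on the threshold.

Watson's theorem (see~\cite{Bal}) states that a holomorphic function satisfying~\eqref{gev} in a sector of opening larger than $\pi\beta$ is unique, and equals the Borel--Laplace sum of order $1/\beta$ of the series along the bisector. In Theorem~\ref{T3} we have $\beta\le1/2$, so it applies with any $\phi_0>\pi/4$. Thus for $p\ge2$ the dispersion relations $k\mapsto\lambda^*(ik)$ are not analytic at $k=0$, but they are the Borel sums of their Chapman--Enskog series. Truncating at an order $N$ proportional to $k^{-p}$ leaves an error $O(e^{-ck^{-p}})$.

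\subsection{Conjecture and perspectives}
Theorem~\ref{T2} identifies the exponent along a subsequence only. We expect more.
\smallskip

\noindent{\bf Conjecture.} {\em If $\gamma+\alpha<1$, there is $c>0$ such that the shear coefficients satisfy $|\lambda_n|\ge c^n(n!)^\beta$ for every even $n$.}
\smallskip

We do not treat summability when $\gamma+\alpha<0$, nor the nonlinear expansion.

\subsection{Methods of the proof and plan of the paper}
The idea we take from~\cite{MS} is to cut the angular integral at an angle that depends on the velocity. The cut at $\theta\sim1/|v-v_*|$ produces the effective collision frequency $\jb v^\kappa$. The remaining non-local part is of lower order by a Grad type gain of weight~\cite{Grad2}. Section~\ref{S2} carries this out in the form we need. Section~\ref{S3} deduces a coercivity estimate with Gaussian weights, and then Theorem~\ref{T1}.

Section~\ref{S4} contains the main new estimate. In polynomially weighted spaces $L$ is no longer symmetric, and we show that it is sectorial with any half-angle larger than $\pi s/2$. A second velocity dependent cut, at $\theta\sim|v-v_*|^{-1/2}$, handles the velocities where $v_1-\lambda_1$ is small. Working with polynomial weights and a compactly supported damping term goes back to~\cite{GMM} and, without cutoff, to~\cite{HTT,AMSY}. What we add is the value of the angle.

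Section~\ref{S5} proves Theorem~\ref{T2} by contradiction. Suppose that the $\lambda_n$ have Gevrey order $\beta'<\beta$. An algebraic identity gives the same order for the $h_n$. On the ball $|v|\le R$, a truncation of $h(\tau)$ is then at most of size $e^{R^2}$ for $|\tau|$ up to about $R^{-2\beta'}$. By Section~\ref{S4} it is of polynomial size outside two sectors of opening about $\pi s$. The Phragm\'en--Lindel\"of principle then shows that $h_n$ grows at most like $|v|^{C+n(2\beta'+\alpha)}$, up to an arbitrarily small loss. But the highest spherical harmonic of $h_n$ must grow like $|v|^{n(1-\gamma)}$, and $1-\gamma=2\beta+\alpha$.

Section~\ref{S6} proves Theorem~\ref{T3}.

\section{Technical estimates on $L$}\label{S2}

Write $c_\theta=\cos(\theta/2)$ and $s_\theta=\sin(\theta/2)$. For $u\ne0$ let $\hat u=u/|u|$ and $\sigma=\cos\theta\,\hat u+\sin\theta\,\omega$, where $\omega$ is a unit vector in $u^\perp$. Singular integrals are computed by integrating in $\omega$ first. Put
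\[
u^+=c_\theta^2\,u+c_\theta s_\theta\,|u|\,\omega,\qquad y=|u|\tan(\theta/2)\,\omega .
\]
If $u=v-v_*$, then $v'=v_*+u^+$. The vector $u^+$ has length $c_\theta|u|$ and makes the angle $\theta/2$ with $u$. Polar coordinates therefore give, for fixed $\theta$,
\begin{equation}\label{cv}
\iint\Psi(u,u^+)\,d\omega\,du=c_\theta^{-3}\iint\Psi(u+y,u)\,d\omega\,du .
\end{equation}
This is the change of variables of the cancellation lemma in~\cite{ADVW}. Applied to the weak form of $Q$, it gives $Q(F,G)(v)=\int F(w)\,k_G(v,w)\,dw$, where
\begin{equation}\label{kG}
k_G(v,w)=|u|^\gamma\int b\,\big[c_\theta^{-3-\gamma}G(v+y)-G(v)\big]\,d\sigma,\qquad u=v-w .
\end{equation}
Cutting at $\theta=1/\jb u$ as in~\cite{MS}, we also have
\begin{equation}\label{cut}
\int b\,\min\{1,\theta^2\jb u^2\}\,d\sigma\le C\jb u^\alpha .
\end{equation}

\begin{proposition}\label{Pk}
With $u=v-w$,
\begin{equation}\label{k1}
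\mu(w)^{1/2}\mu(v)^{-1/2}\,|k_\mu(v,w)|\le C|u|^\gamma\jb u^\alpha\big(\mu(v)\mu(w)\big)^{1/32}.
\end{equation}
If $\kappa<1$ and $G$ is a polynomial times $\mu$, then
\begin{equation}\label{k2}
|k_G(v,w)|\le C|u|^\gamma\jb u^\alpha\mu(v)^{1/100}+C\,\mathsf r(v,w),
\end{equation}
where $\mathsf r\ge0$ vanishes unless $\jb v^2\le\frac89\jb w^2$, and
\begin{equation}\label{k3}
\int\mathsf r\,\frac{\jb v^4}{\jb w^4}\,dw\le C\jb v^\gamma,\qquad
\int\mathsf r\,\frac{\jb v^4}{\jb w^4}\,dv\le C\jb w^\gamma .
\end{equation}
\end{proposition}

\begin{proof}
Where $|y|\le1$, the average in $\omega$ of the bracket in~\eqref{kG} is at most $C\theta^2\jb u^2\mu(v)^{3/4}$. Where $|y|>1$ we bound its two terms separately. By~\eqref{cut},
\begin{equation}\label{k0}
|k_G|\le C|u|^\gamma\jb u^\alpha\mu(v)^{3/4}+C|u|^\gamma\int_{|y|>1}b\,|G(v+y)|\,d\sigma .
\end{equation}
Since $y\perp u$, we have
\[
\mu(w)^{1/2}\mu(v)^{-1/2}\mu(v+y)=\mu(v+y)^{1/2}\mu(w+y)^{1/2}.
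\]
Moreover $|y|\le|u|\le|v+y|+|w+y|$, so that $|v|^2+|w|^2\le16(|v+y|^2+|w+y|^2)$. This proves~\eqref{k1}.

We turn to~\eqref{k2}, and examine the last integral in~\eqref{k0}. If $|y|\le\jb v/2$, then $|G(v+y)|\le C\mu(v)^{1/100}$. If $|y|>\jb v/2$, then $|u|>\jb v/2$. If in addition $|v\cdot\hat u|>|u|/4$, then $|v+y|\ge|v\cdot\hat u|\ge|v|/8$, and the same bound on $G$ holds. In the remaining case
\[
\jb w^2=\jb v^2-2v\cdot u+|u|^2\ge\jb v^2+\tfrac12|u|^2\ge\tfrac98\jb v^2 .
\]
On the plane $u^\perp$ we have $b\,d\sigma\le C|u|^\alpha|y|^{-2-\alpha}dy$. Hence~\eqref{k2} holds with
\[
\mathsf r=|u|^\kappa\jb v^{-2-\alpha}e^{-(v\cdot\hat u)^2/4}\,\one_{\{2|u|\ge\jb v,\ 8\jb w^2\ge9\jb v^2\}} .
\]
On the support of $\mathsf r$ we have $\jb w/3\le|u|\le2\jb w$. In polar coordinates for $u$, the first integral in~\eqref{k3} is at most
\[
C\jb v^{2-\alpha}\int_{\jb v/2}^\infty\varrho^{\kappa-2}\,d\varrho\int_{\mathbb S^2}e^{-(v\cdot\hat u)^2/4}\,d\hat u\le C\jb v^\gamma .
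\]
Since $v\cdot\hat u=w\cdot\hat u+|u|$, the second is at most
\[
C\jb w^{\gamma-2}\int_{|u|\le2\jb w}e^{-(w\cdot\hat u+|u|)^2/4}\,du\le C\jb w^\gamma .\qedhere
\]
\end{proof}

We record some consequences for the space $\cD$, which is a space of functions by Fatou's lemma. By dominated convergence it contains the polynomials. By~\eqref{cut} and $|v'-v|\le\theta|v-v_*|$, multiplication by a smooth function that is bounded with bounded gradient is continuous on $\cD$. By~\eqref{k1} and Schur's test,
\begin{equation}\label{K}
|K(h,\psi)|\le C\,\|\mu^{1/64}h\|\,\|\mu^{1/64}\psi\| .
\end{equation}
So $D$ is continuous on $\cD$. Also $\|Ph\|\le C\|h\|_{(0)}$. Let $B_R$ be the ball $|v|\le R$. Since norms on $\cN$ are equivalent, \eqref{MS} and~\eqref{K} give
\begin{equation}\label{coer}
\|h\|_\cD^2\le C\,D(h)+C\min\big\{\|Ph\|^2,\ \|\one_{B_1}h\|^2\big\}.
\end{equation}

Finally let $L^*F=-Q(\mu,F)-Q(F,\mu)$. For $\psi\in C_c^\infty$ the function $L\psi$ grows at most polynomially, so $D(h,\psi)=(h,L\psi)$ for every $h\in\cD$. In other words
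\begin{equation}\label{dual}
D(h,F/\mu)=\int h\,L^*F\,dv\qquad(h\in\cD,\ F\in C_c^\infty\text{ real}).
\end{equation}
Define the seminorms $[F]_{m,j}=\sup_{|\nu|\le j}\sup_v\jb v^{|\nu|-m}|\partial^\nu F(v)|$.

\begin{lemma}\label{Lsymb}
If $\kappa<1$, $m\le-4$ and $j\ge0$, then $[L^*F]_{m+\gamma,j}\le C\,[F]_{m,j+2}$ for every Schwartz function $F$.
\end{lemma}

\begin{proof}
Let $G$ be a polynomial times $\mu$. We first show that
\begin{equation}\label{zero}
|Q(F,G)|+|Q(G,F)|\le C\jb v^{m+\gamma}\,[F]_{m,2}.
\end{equation}
For $Q(F,G)$ this follows from~\eqref{k2} and~\eqref{k3}, because $m+\kappa<-3$. For $Q(G,F)$, note that $|u+ty|\ge|u|$. Hence $\jb v\le2\jb w^2\jb{v+ty}$ for $0\le t\le1$. Also $|y|\le C\theta\jb v\jb w$. Taylor's formula in~\eqref{kG} gives $|k_F|\le C|u|^\gamma\jb w^{C}\jb v^m[F]_{m,2}$, and~\eqref{zero} follows.

Let $Z$ be one of the fields $\partial_i$, $v_i\partial_l-v_l\partial_i$, $v\cdot\nabla$. By the invariances and the homogeneity of $B$,
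\[
ZQ(F,G)=Q(ZF,G)+Q(F,ZG)+c_ZQ(F,G),
\]
where $c_Z=3+\gamma$ for the last field and $c_Z=0$ otherwise. These fields preserve the polynomial multiples of $\mu$. The seminorm $[F]_{m,j}$ is equivalent to the sum of $\sup\jb v^{-m}|Z_1\cdots Z_lF|$ over all products of $l\le j$ of them. The lemma now follows from~\eqref{zero}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S3}

\begin{proposition}\label{Pg}
There are $a_0,C>0$ such that the following holds for $0\le a\le a_0$. If $\|\jb v^{-\kappa}S\|_{(a)}<\infty$ and $PS=0$, then $Lh=S$ has a unique solution with $Ph=0$, and
\[
\|h\|_{(a)}\le C\,\|\jb v^{-\kappa}S\|_{(a)} .
\]
\end{proposition}

\begin{proof}
The Lax--Milgram theorem and~\eqref{coer} give existence, uniqueness and the case $a=0$. Let $a\le1/512$ and $m=\exp\big(a|v|^2/(1+|v|^2/T)\big)$ with $T>0$. Then $mh$ and $m^2h$ belong to $\cD$, and
\[
\re D_0(h,m^2h)=D_0(mh)-\frac12\int B\,\mu\mu_*\,(m'-m)^2\,\re(h'\bar h).
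\]
We use $\mu\mu_*=(\mu\mu_*\mu'\mu_*')^{1/2}$ and the symmetry between pre- and post-collisional velocities. The last term is then bounded by
\[
\frac12\int\mu\,|mh|^2\Big(\int B\,(\mu_*\mu_*')^{1/2}\,\frac{(m'-m)^2}{mm'}\,dv_*\,d\sigma\Big)dv .
\]
Let $E=\big||v_*'|^2-|v_*|^2\big|$. Conservation of energy gives $|\log(m'/m)|\le aE$, so $(m'-m)^2/(mm')\le a^2E^2e^{aE}$. Moreover $E\le|v_*|^2+|v_*'|^2$ and $E\le|v'-v|(|v_*|+|v_*'|)$. Hence
\[
(\mu_*\mu_*')^{1/2}\,\frac{(m'-m)^2}{mm'}\le Ca^2\mu_*^{1/4}\min\{1,\theta^2|v-v_*|^2\}.
\]
By~\eqref{cut}, the term under study is at most $Ca^2\|mh\|_{(0)}^2$.

By~\eqref{K} and the bound on $a$, the quantities $|K(h,m^2h)|$, $|K(mh,mh)|$ and $\|P(mh)\|^2$ are at most $C\|h\|_{(0)}^2$. Applying~\eqref{MS} to $mh$ we obtain
\[
(c-Ca^2)\,\|mh\|_{(0)}^2\le\re(S,m^2h)+C\|h\|_{(0)}^2,
\]
with constants independent of $T$. We choose $a_0$ small and let $T\to\infty$.
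\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Put $S_n=\sum_{j=1}^n\lambda_jh_{n-j}-v_1h_{n-1}$, so that $PS_1=0$. Suppose that $h_0,\dots,h_{n-1}$ and $\lambda_1,\dots,\lambda_n$ are known, that $PS_n=0$, and that $\|h_j\|_{(a)}<\infty$ for all $a<a_0$. Proposition~\ref{Pg} determines $P^\perp h_n$, with the same integrability. The condition $PS_{n+1}=0$ reads
\[
\lambda_{n+1}h_0-(Pv_1P-\lambda_1)Ph_n=Pv_1P^\perp h_n-\sum_{j=2}^n\lambda_jPh_{n+1-j}.
\]
Since $\lambda_1$ is simple on $\cN\cap\cH$, this determines $Ph_n\perp h_0$ and $\lambda_{n+1}=(v_1h_n,h_0)$. All these quantities are real, and
\begin{equation}\label{fluid}
\|Ph_n\|\le C\|P^\perp h_n\|_{(0)}+C\sum_{j=1}^{n-1}|\lambda_{j+1}|\,\|Ph_{n-j}\|,\qquad|\lambda_{n+1}|\le C\|h_n\|_{(0)}.
\end{equation}

Fix $N\ge1$. For $n\le N$ set $a_n=a_0(1-n/2N)$ and $x_n=N^{-\beta n}\|h_n\|_{(a_n)}$. For $j<n$ we have
\[
\jb v^{1-\kappa}e^{a_n|v|^2}\le CN^\beta e^{a_j|v|^2}.
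\]
So Proposition~\ref{Pg} and~\eqref{fluid} give
\[
x_n\le C\sum_{j=0}^{n-1}x_jx_{n-1-j}+C\sum_{j=1}^{n-1}x_jx_{n-j},
\]
where $C$ and $x_0>0$ do not depend on $N$. The $x_n$ are thus bounded by the Taylor coefficients of the solution of
\[
Y=x_0+CtY^2+C(Y-x_0)^2,\qquad Y(0)=x_0 .
\]
This solution is analytic near $t=0$ by the implicit function theorem. Taking $n=N$ we get $\|h_N\|_{(a_0/2)}\le C^NN^{\beta N}$. The theorem follows with $a=a_0/4$.
\end{proof}

\section{A sectorial estimate with polynomial weights}\label{S4}

In this section $\kappa<1$, and we fix $s_1\in(s,1)$. Let $X(v)=(v_1-\lambda_1)/\jb v$. For a function $G$ on $\R^3$ put $|G|_m^2=\int\jb v^m|G|^2dv$ and
\[
g_z(u)=|u|^{\gamma/2}G(z+u),\qquad\cQ(g)=\iint b\,|g(u^+)-g(u)|^2\,d\sigma\,du,
\]
\[
\tn G^2=|G|_\gamma^2+\int\cQ(g_z)\,\mu(z)\,dz .
\]
For every $j\ge0$ the integral $\int\jb z^j\mu(z)|v-z|^\gamma dz$ is comparable to $\jb v^\gamma$. We use this without comment.

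\begin{proposition}\label{Ps}
There are $q,M,R_0\ge1$ and $\delta,C>0$ with the following property. Let $W=\jb v^q$, $f\in\cD$ and $G=W\mu f$. Then for $|\phi|\le(1-s_1)\pi/2$ and $R\ge1$,
\begin{gather}
\re\Big[e^{i\phi}\Big(D(WG,f)+M\int_{B_{R_0}}|G|^2dv\Big)\Big]\ge\delta\,\tn G^2,\label{s1}\\
|D(XWG,f)|\le C\,\tn G^2,\label{s2}\\
\int_{B_R}|G|^2dv\le CR^{(s-\kappa)_+}\tn G^2+C\int_{B_R}\jb vX^2|G|^2dv.\label{s3}
\end{gather}
\end{proposition}

The angle comes from the collisions with a particle at rest. They are described by the symbol
\[
\Lambda(\zeta,\ell)=\int b\,\big[1-c_\theta^{\,\zeta}P_\ell(c_\theta)\big]\,d\sigma,
\]
where $P_\ell$ is the Legendre polynomial of degree $\ell$.

\begin{lemma}\label{Langle}
If $\re\zeta$ is large enough, then $|\arg\Lambda(\zeta,\ell)|\le\pi(s+s_1)/4$ for every $\ell\ge0$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Langle}]
For $\re\zeta\ge0$ and $\eta\ge0$, not both $\zeta$ and $\eta$ zero, let
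\[
\Psi(\zeta,\eta)=\int_0^\infty\big[1-e^{-\zeta t}J_0(2\sqrt{\eta t})\big]\,t^{-1-s}\,dt,
\]
where $J_0$ is the Bessel function. Since $|J_0|\le1$, we have $\re\Psi>0$.

Take any sequence $(\zeta,\ell)$ with $\re\zeta\to\infty$, and put $\varsigma=|\zeta|+\ell^2$. Along a subsequence $\zeta/\varsigma\to\zeta_0$ and $\ell^2/(2\varsigma)\to\eta_0$, with $|\zeta_0|+2\eta_0=1$. Substitute $\theta^2=8t/\varsigma$. Then $c_\theta^{\,\zeta}\to e^{-\zeta_0t}$. Laplace's integral formula for $P_\ell$ gives $P_\ell(c_\theta)\to J_0(2\sqrt{\eta_0t})$. Moreover $|1-c_\theta^{\,\zeta}P_\ell(c_\theta)|\le C\min\{1,t\}$. By~\eqref{B} and dominated convergence, $\varsigma^{-s}\Lambda(\zeta,\ell)$ tends to a positive multiple of $\Psi(\zeta_0,\eta_0)$. So it suffices to prove
\begin{equation}\label{arg}
|\arg\Psi(\zeta,\eta)|\le\pi s/2 .
\end{equation}

Let $C_s=\sin(\pi s)/\pi$ and $\nu(x)=C_s\,x^{-1-s}(1-x)_+^s$ for $x>0$. This function is non-increasing, and its moments of order $j\ge1$ are $s\,\Gamma(j-s)/(j!\,\Gamma(1-s))$. Expanding $J_0$ in power series for real $\zeta>0$, and continuing analytically, we find
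\[
\Psi(\zeta,\eta)=\frac{\Gamma(1-s)}s\,\zeta^s\Big[1+\int_0^\infty\big(1-e^{-x\eta/\zeta}\big)\nu(x)\,dx\Big].
\]
This gives~\eqref{arg} for $\eta=0$. For $\eta>0$, the function $\arg\Psi$ is bounded and harmonic in $\re\zeta>0$, continuous up to the boundary, and zero at $\zeta=0$. By the maximum principle and conjugation, it is enough to consider $\zeta=-i\eta/t$ with $t>0$. The bracket is then $J+iI$, where
\[
I=\int_0^\infty\sin(tx)\,\nu(x)\,dx,\qquad J=1+\int_0^\infty(1-\cos tx)\,\nu(x)\,dx .
\]
We must show that $0\le\arg(J+iI)\le\pi s$.

Because $\nu$ is non-increasing, the alternating series test gives
\[
0\le I\le C_s\,t^s\int_0^\pi\frac{\sin x}{x^{1+s}}\,dx .
\]
This settles the case $s\ge1/2$. Let $s<1/2$ and $x_0=\pi/(2t)$. The same test gives $\int_{x_0}^\infty\cos(tx)\nu(x)\,dx\le0$. An integration by parts shows that
\[
\int_0^\infty\big[C_sx^{-1-s}-\nu(x)\big]dx=C_s\int_0^1x^{-s}(1-x)^{s-1}dx=1,
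\]
and the integrand on the left is non-negative. Hence $J\ge1+\int_{x_0}^\infty\nu\ge C_s\,x_0^{-s}/s$. Therefore
\[
\frac I{sJ}\le\int_0^\pi\frac{\sin x}x\Big(\frac\pi{2x}\Big)^sdx\le\frac\pi{2(1-s)}+\frac2\pi .
\]
The right side is less than $3$ for $s\le1/3$, and less than $4$ for $s<1/2$. The function $\tan(\pi s)/s$ is increasing, is at least $\pi$, and equals $3\sqrt3$ at $s=1/3$. Hence $I/J\le\tan(\pi s)$, and~\eqref{arg} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Ps}]
We may assume $f\in C_c^\infty$. Indeed~\eqref{s1} then gives $\tn G\le C\|f\|_\cD$, and the three inequalities extend to $\cD$ by continuity. We take $q\ge10$ large. Constants that may depend on $q$ are written $C_q$ or $\delta_q$.
\smallskip

\emph{The local part.} Fix $z$, and write $v=z+u$, $v'=z+u^+$, $g=g_z$, $g^+=g(u^+)$ and $m=W(v')/W(v)$. Then
\[
D_0(WG,f)=\int\big[T(g_z)-\mathcal R(g_z)\big]\,\mu(z)\,dz,
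\]
where, with $q'=q-\gamma/2$,
\[
T(g)=\iint b\,\big(g-c_\theta^{q'}g^+\big)\bar g\,d\sigma\,du,\qquad
\mathcal R(g)=\iint b\,c_\theta^{-\gamma/2}\big(m-c_\theta^q\big)\,g^+\bar g\,d\sigma\,du .
\]
The Mellin transform and spherical harmonics diagonalize $T$. Indeed, by the Funk--Hecke formula the corresponding operator multiplies $|u|^{-3/2+i\xi}Y_\ell(\hat u)$ by $\Lambda(q'-3/2+i\xi,\ell)$. (Plancherel's theorem applies because $g$ and all its derivatives along dilations and rotations are in $L^2$.) The real part of this symbol is at least $\int b\,(1-c_\theta)\,d\sigma>0$. By Lemma~\ref{Langle} there is $\delta_0>0$, independent of $q$, such that for $q$ large
\[
\re\big(e^{i\phi}T(g)\big)\ge\delta_0\re T(g),\qquad\re T(g)\ge\delta_0\|g\|_{L^2}^2,\qquad|T(g)|\le C\re T(g).
\]
On the other hand~\eqref{cv} gives
\[
\re T(g)=\frac12\iint b\,c_\theta^{q'}|g^+-g|^2+\|g\|_{L^2}^2\int b\,\Big(1-\frac{c_\theta^{q'}+c_\theta^{q'-3}}2\Big)d\sigma .
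\]
So $\delta_q\cQ(g)\le\re T(g)\le\cQ(g)+C_q\|g\|_{L^2}^2$.

For the remainder we compute
\[
m^{2/q}=c_\theta^2+\frac{2c_\theta s_\theta|u|\,z\cdot\omega+s_\theta^2\jb z^2}{\jb v^2}.
\]
The fraction is bounded by $C\theta\jb z^2/\jb v$. By Taylor's formula $m-c_\theta^q=m_1+m_2$, where $m_1$ is odd in $\omega$ and
\[
|m_1|\le C_q\,\theta\,\jb z^2\jb v^{-1},\qquad|m_2|\le C_q\,\theta^2\jb z^q\jb v^{-2}.
\]
In the term containing $m_1$ we may replace $g^+$ by $g^+-g$, and we apply the Cauchy--Schwarz inequality. In the term containing $m_2$ we use $\jb{v'}\le\jb z\jb v$ and~\eqref{cv}. For every $\var>0$ this gives
\[
|\mathcal R(g)|\le\var\,\cQ(g)+C_{q,\var}\,\jb z^{q+2}\int\jb v^{-2}|g|^2du .
\]
We choose $\var$ small depending on $q$ and integrate in $z$. With $\delta_1>0$ independent of $q$, we obtain
\[
\re\big(e^{i\phi}D_0(WG,f)\big)\ge\delta_1|G|_\gamma^2+\delta_q\tn G^2-C_q|G|_{\gamma-2}^2 .
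\]
We also obtain $|D_0(WG,f)|\le C_q\tn G^2$.
\smallskip

\emph{The non-local part.} Since $K$ is Hermitian,
\[
|K(WG,f)|\le\iint\frac{\jb v^q}{\jb w^q}\,|k_\mu(v,w)|\,|G(v)|\,|G(w)|\,dv\,dw .
\]
By Schur's test the first term of~\eqref{k2} contributes at most $C_q|G|_{\gamma-2}^2$. By the support property of $\mathsf r$, the Cauchy--Schwarz inequality and~\eqref{k3}, the second contributes at most $C(8/9)^{q/2}|G|_\gamma^2$. We fix $q$ so large that this is less than $\delta_1|G|_\gamma^2/2$. Then we choose $R_0$ and $M$ to absorb $C_q|G|_{\gamma-2}^2$, which is possible because $\cos\phi\ge\sin(\pi s_1/2)>0$. This proves~\eqref{s1}.
\smallskip

\emph{Proof of~\eqref{s2}.} We have also shown that the sesquilinear form
\[
(G_1,G_2)\mapsto D\big(WG_1,G_2/(W\mu)\big)
\]
is bounded by $C\tn G^2$ on the diagonal. By polarization it is bounded by $C\tn{G_1}\,\tn{G_2}$. Now $X$ is bounded and $|\nabla X|\le C\jb v^{-1}$, so that $|X(v')-X(v)|\le C\theta\jb z$. Hence $\tn{XG}\le C\tn G$, and~\eqref{s2} follows.
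\smallskip

\emph{Proof of~\eqref{s3}.} Let $\Gamma=\{|v_1-\lambda_1|\le\jb v^{1/2}\}$. Outside $\Gamma$ we have $\jb vX^2\ge1$, and a fixed ball is controlled by $|G|_\gamma^2$. So consider $v\in\Gamma\cap B_R$ with $|v|$ larger than a large constant. Let $|z|\le1$ and $u=v-z$. We select the collisions
\[
\mathcal C_u=\big\{\sigma:\ 20\le\theta|u|^{1/2}\le40,\ \ \omega_1\ge1/2\big\}.
\]
Since $u$ is almost orthogonal to the first axis, $\int_{\mathcal C_u}b\,d\sigma$ is comparable to $|u|^s$. For $\sigma\in\mathcal C_u$,
\[
v_1'-v_1=c_\theta s_\theta|u|\,\omega_1-s_\theta^2u_1\ge4\jb v^{1/2},\qquad
\jb{v'}^2=c_\theta^2\jb v^2+O(|u|^{1/2})\le\jb v^2 .
\]
So $v'\in B_R\setminus\Gamma$. We average the inequality $|g|^2\le2|g^+-g|^2+2|g^+|^2$ over $\mathcal C_u$ with weight $b$. As $-\gamma-s=s-\kappa$, we get
\[
|G(v)|^2\le C|u|^{s-\kappa}\int b\,|g^+-g|^2d\sigma+C\int_{\mathcal C_u}\theta^{-2}|G(v')|^2d\sigma .
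\]
Now integrate in $v$. In the last term use~\eqref{cv}: for given $u^+$, the angle is confined to $10\le\theta|u^+|^{1/2}\le40$, and the integral of $\theta^{-2}\sin\theta$ over this range is at most $\log4$. That term therefore contributes at most $C\int_{B_R\setminus\Gamma}|G|^2$. Averaging over $|z|\le1$ gives~\eqref{s3}.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S5}

Here $\kappa<1$. By Theorem~\ref{T1} the upper limit in Theorem~\ref{T2} is at most $\beta$. If it is smaller, there are $A$ and $\beta'$ such that
\begin{equation}\label{hyp}
|\lambda_n|\le A^n(n!)^{\beta'}\quad(n\ge1),\qquad\max\{0,-\kappa/2\}<\beta'<\beta .
\end{equation}
The following two propositions show that this is impossible, and so prove the theorem.

\begin{proposition}\label{Pup}
If~\eqref{hyp} holds, there are $q_0>0$ and $0<\chi<1-\gamma$ such that
\begin{equation}\label{slow}
\Big(\int_{B_R}|h_n|^2dv\Big)^{1/2}\le C_n\,R^{q_0+n\chi}\qquad(n\ge0,\ R\ge1).
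\end{equation}
\end{proposition}

\begin{proposition}\label{Plow}
The bounds~\eqref{slow} cannot hold with $\chi<1-\gamma$.
\end{proposition}

We first transfer~\eqref{hyp} to the functions $h_n$.

\begin{lemma}\label{Ltr}
If~\eqref{hyp} holds, then for every $m\ge0$ there is $C$ such that $\|\jb v^mh_n\|\le C^n\,n^{\beta'n}$ for all $n\ge1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{Ltr}]
As formal series in two real variables,
\[
D\big(h(\tau),h(\tau')\big)+\tau\big(v_1h(\tau),h(\tau')\big)=\lambda(\tau)\big(h(\tau),h(\tau')\big),
\]
and the same holds with $\tau$ and $\tau'$ exchanged. Multiply the first identity by $\tau'$ and the second by $\tau$, subtract, and divide by $\tau'-\tau$. The coefficient of $(\tau\tau')^n$ in the result gives
\[
D(h_n)=-\sum_{i,j=1}^n\lambda_{i+j}\,(h_{n-i},h_{n-j}).
\]
Let $A_1=2^{\beta'}A$ and $\var_i=A_1^i(i!)^{\beta'}$, so that $|\lambda_{i+j}|\le\var_i\var_j$. By~\eqref{MS} and~\eqref{fluid},
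\[
\|h_n\|_{(0)}\le C\sum_{i=1}^n\var_i\,\|h_{n-i}\| .
\]
Fix $N$ and let $n\le N$. By Theorem~\ref{T1}, $\|\jb v^m\one_{|v|>N}h_n\|$ is bounded independently of $n$ and $N$. On $B_N$ we have $\jb v^{-\kappa/2}\le CN^{\beta'}$. Also $\var_i\le A_1^iN^{(i-1)\beta'}$ for $i\le N$. Hence
\[
\|h_n\|\le C+C\sum_{i=1}^n\big(A_1N^{\beta'}\big)^i\,\|h_{n-i}\| .
\]
By induction $\|h_n\|\le C(CN^{\beta'})^n$. We take $n=N$ and use $\|\jb v^mh_N\|\le C+CN^m\|h_N\|$.
\end{proof}

Write $h^N=\sum_{n\le N}h_n\tau^n$ and $\lambda^N=\sum_{n\le N}\lambda_n\tau^n$. By~\eqref{rec},
\begin{equation}\label{res}
S^N:=(L+\tau v_1-\lambda^N)h^N=\tau^{N+1}v_1h_N-\sum_{\substack{j,n\le N\\ j+n>N}}\tau^{j+n}\lambda_jh_n .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{Pup}]
\emph{Choice of the parameters.} We have $2\beta+2s=1-\gamma$ and $4\beta>(s-\kappa)_+$. So we can choose $\rho$ slightly less than $2\beta$, then $\var>0$ and $s<s_1<s_2<1$, such that
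\[
\rho>(2+\var)\beta',\qquad2\rho>(1+\var)(s-\kappa)_+,\qquad\chi:=\rho+2s_2<1-\gamma .
\]
Let $q,M,R_0$ be given by Proposition~\ref{Ps}, and put $q_0=q+|\gamma|$. For $R$ large, set
\[
N=\lceil R^{2+\var}\rceil,\qquad R_1=R^{1+\var},\qquad r=R^{-\rho}.
\]
Then $rN^{\beta'}\to0$ and $r^2R_1^{(s-\kappa)_+}\to0$ as $R\to\infty$. The constants below do not depend on $R$.

Let $|\tau|\le r$. By~\eqref{hyp} and Lemma~\ref{Ltr}, for $n\le N$,
\[
|\lambda_n\tau^n|\le4^{-n},\qquad\|\jb v^{1+|\kappa|}h_n\tau^n\|\le C4^{-n},\qquad|\lambda^N-\lambda_1\tau|\le C|\tau|^2 .
\]
Define the bounded function $V=(\tau v_1-\lambda^N)\one_{B_{R_1}}$ and put $S=(L+V)h^N$. Then
\begin{equation}\label{small}
\|\jb v^{-\kappa/2}S\|\le C\,2^{-N}.
\end{equation}
Indeed $S^N$ obeys this bound by~\eqref{res}. The difference $S-S^N$ is supported in $|v|\ge R_1$. By Theorem~\ref{T1} it contributes at most $C^NN^{\beta N}e^{-aR_1^2/2}$, and $N\log N=o(R_1^2)$.

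Fix $\varphi$ supported in $B_R$ with $\int|\varphi|^2dv\le1$, and consider the polynomial
\[
F(\tau)=\int h^N\,\bar\varphi\,dv .
\]
Since $\|h^N\|\le C$, we have
\begin{equation}\label{disc}
|F(\tau)|\le Ce^{R^2/4}\qquad(|\tau|\le r).
\end{equation}

\emph{A polynomial bound away from the real axis.} Suppose that $|\tau|\le r$ and $e^{i\phi}\tau=\pm i|\tau|$ for some $|\phi|\le(1-s_1)\pi/2$. Consider the continuous form on $\cD$
\[
\mathcal B(\psi,f)=D(\psi,f)+\big((M\one_{B_{R_0}}+V)\psi,f\big).
\]
We have $\re(e^{i\phi}V)\ge-Cr^2\one_{B_{R_1}}\ge-o(1)\jb v^\kappa$. By~\eqref{coer}, the form $e^{i\phi}\mathcal B$ is coercive, uniformly for $R$ large. So there is $f\in\cD$ with
\begin{equation}\label{adj}
\mathcal B(\psi,f)=\int\psi\,\bar\varphi\,dv\quad(\psi\in\cD),\qquad\|f\|_\cD\le CR^{|\kappa|}e^{R^2/4}.
\end{equation}

Let $G=W\mu f$, and take $\psi=(1\mp i\var_0X)WG\in\cD$ with $\var_0>0$ small and fixed. On $B_{R_1}$,
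\[
\re\big[e^{i\phi}V(1\mp i\var_0X)\big]\ge\var_0|\tau|\,\jb vX^2-C|\tau|^2 .
\]
With~\eqref{s1} and~\eqref{s2} this gives
\[
\re\big[e^{i\phi}\mathcal B(\psi,f)\big]\ge\frac\delta2\tn G^2+\var_0|\tau|\int_{B_{R_1}}\jb vX^2|G|^2dv-C|\tau|^2\int_{B_{R_1}}|G|^2dv .
\]
By~\eqref{s3} and the choice of $r$, the right side is at least $\delta\tn G^2/4$ for $R$ large. By~\eqref{adj} the left side is at most $CR^{q_0}|G|_\gamma$. Hence $|G|_\gamma\le CR^{q_0}$.

Now take $\psi=h^N$ in~\eqref{adj}:
\[
F(\tau)=(S,f)+M\int_{B_{R_0}}h^N\,\bar G\,W^{-1}dv .
\]
The first term is bounded, by~\eqref{small}, \eqref{adj} and $N\ge R^2$. The second is at most $C|G|_\gamma$. Therefore
\begin{equation}\label{good}
|F(\tau)|\le CR^{q_0}\qquad\text{if }|\tau|\le r\text{ and }|\arg(\pm\tau)|\ge\pi s_1/2\text{ for both signs}.
\end{equation}

\emph{The Phragm\'en--Lindel\"of argument.} In the sector $|\arg\tau|\le\pi s_1/2$, $|\tau|\le r$, consider
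\[
F(\tau)\exp\Big(-\frac{R^2\,(\tau/r)^{1/s_2}}{\cos(\pi s_1/2s_2)}\Big).
\]
The exponential has modulus at most $1$ in the sector and at most $e^{-R^2}$ on its arc. By~\eqref{disc}, \eqref{good} and the maximum principle, the product is bounded by $CR^{q_0}$. For $|\tau|\le rR^{-2s_2}=R^{-\chi}$ the exponent is bounded, and so $|F(\tau)|\le CR^{q_0}$ there. The opposite sector is treated in the same way.

Thus $|F|\le CR^{q_0}$ on the whole disc $|\tau|\le R^{-\chi}$. Cauchy's inequality gives $|\int h_n\bar\varphi\,dv|\le CR^{q_0+n\chi}$ for $n\le N$. Taking the supremum over $\varphi$ proves~\eqref{slow} for $R$ large, and hence for all $R\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Plow}]
Let $Y_\ell$ be the real normalized spherical harmonic of degree $\ell$ in the class $\cH$. Its order about the first axis is $\mathsf m=1$ for the shear mode and $\mathsf m=0$ otherwise. With the usual signs,
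\[
\hat v_1Y_\ell=d_{\ell+1}Y_{\ell+1}+d_\ell Y_{\ell-1},\qquad d_\ell=\Big(\frac{\ell^2-\mathsf m^2}{4\ell^2-1}\Big)^{1/2}>0\quad(\ell>\mathsf m).
\]
We say that a function is of \emph{type} $\ell$ if it is a real radial function times $Y_\ell(\hat v)$. Since $L^*$ commutes with rotations, it preserves the type.

Let $\ell_0$ be the highest degree present in $h_0$. So $\ell_0=0$ for the heat mode and $\ell_0=1$ otherwise. The inverse of $L$ in Proposition~\ref{Pg} commutes with rotations, and $\cN$ contains only the degrees $0$ and $1$. By induction, $h_n$ contains no harmonic of degree larger than $\ell_0+n$.

Assume~\eqref{slow}, so that each $h_n$ is a tempered distribution. Put $m_n=-3-n(1-\gamma)$, and consider the following statement.
\begin{itemize}
\item[$(E_n)$] There are $C$ and $j$ such that $|\int h_nF\,dv|\le C\,[F]_{m_n,j}$ for every Schwartz function $F$ of type $\ell_0+n$.
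\end{itemize}
If $n(1-\gamma-\chi)\ge q_0$, then $\jb v^{m_n}h_n$ is integrable by~\eqref{slow}. So $(E_n)$ holds for $n$ large.

We show that $(E_n)$ implies $(E_{n-1})$ for $n\ge1$. Let $\ell=\ell_0+n$ and let $F$ be of type $\ell-1$. Since $h_{n-1}$ is locally integrable, a radial cutoff reduces us to the case $F=\psi(|v|)Y_{\ell-1}$ with $\psi=0$ on $[0,1]$. Put $\tilde F=|v|^{-1}\psi(|v|)Y_\ell$, and test~\eqref{rec} against $\tilde F$ using~\eqref{dual}. This is allowed for Schwartz functions, by density and Lemma~\ref{Lsymb}. The right side of~\eqref{rec} has no component of degree $\ell$, and $h_{n-1}$ has none of degree $\ell+1$. Therefore
\[
d_\ell\int h_{n-1}F\,dv=\int v_1h_{n-1}\tilde F\,dv=-\int h_n\,L^*\tilde F\,dv .
\]
We have $m_{n-1}-1\le-4$ and $m_{n-1}-1+\gamma=m_n$. By Lemma~\ref{Lsymb},
\[
[L^*\tilde F]_{m_n,j}\le C\,[\tilde F]_{m_{n-1}-1,j+2}\le C\,[F]_{m_{n-1},j+2}.
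\]
This proves $(E_{n-1})$.

Hence $(E_0)$ holds. Let $0\le\psi\in C_c^\infty((1,2))$ be non-zero, and let $F_R=R^{-3}\psi(|v|/R)Y_{\ell_0}$. Each seminorm $[F_R]_{-3,j}$ stays bounded as $R\to\infty$. But the explicit form of $h_0$ gives $|\int h_0F_R\,dv|\ge cR$ for $R$ large. This contradicts $(E_0)$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S6}

Here $0\le\kappa<1$, so that $\cD\subset L^2(\mu\,dv)$. We first construct the eigenvalue by a Lyapunov--Schmidt reduction in the class $\cH$, in the spirit of~\cite{EP}.

Let $V_T=v_1\one_{B_T}$, $\tau\in\Sigma$ and $|\xi|<2$. Choose $|\phi|<\phi_0$ such that $e^{i\phi}\tau$ is imaginary. If $r_0$ is small, \eqref{coer} shows that the form
\[
e^{i\phi}\big[D(h,\psi)+\tau((V_T-\xi)h,\psi)\big]
\]
is coercive on $P^\perp\cD$, uniformly in $T$, $\tau$ and $\xi$. For $w\in\cN\cap\cH$, define $\mathcal W_Tw\in P^\perp\cD$ by
\[
D(\mathcal W_Tw,\psi)+\tau\big((V_T-\xi)\mathcal W_Tw,\psi\big)=(V_Tw,\psi)\qquad(\psi\in P^\perp\cD).
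\]
The maps $\mathcal W_T$ take values in $\cH$, are holomorphic in $(\tau,\xi)$, and are uniformly bounded. By Montel's theorem, along a sequence $T\to\infty$ they converge weakly to a bounded holomorphic family $\mathcal W$. Passing to the limit, we see that $h=w-\tau\mathcal Ww$ satisfies
\begin{equation}\label{LS}
D(h,\psi)+\tau\big(h,(v_1-\bar\xi)\psi\big)=\tau\big((Pv_1P-\xi-\tau Pv_1\mathcal W)w,\psi\big)
\end{equation}
for all $\psi\in\cD$ with $\|v_1\psi\|<\infty$.

The eigenvalue $\lambda_1$ is simple and $|\lambda_1|<2$. By Rouch\'e's theorem, for $r_0$ small the determinant of $Pv_1P-\xi-\tau Pv_1\mathcal W$ on $\cN\cap\cH$ has exactly one zero $\xi(\tau)$ near $\lambda_1$. This zero is holomorphic in $\tau$ and equals $\lambda_1+O(|\tau|)$, and there is a null vector $w=h_0+O(|\tau|)$. With these choices the right side of~\eqref{LS} vanishes. So $\lambda^*=\tau\xi(\tau)$ is an eigenvalue, with eigenfunction $h=h_0+O(|\tau|)$.

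It remains to prove~\eqref{gev}. Take $\psi=\overline{h^N}$ in~\eqref{LS}. By~\eqref{res},
\[
(\lambda^*-\lambda^N)\int h\,h^N\mu\,dv=\int h\,S^N\mu\,dv .
\]
By Theorem~\ref{T1} there is $C_1$ such that, with $t=C_1N^\beta|\tau|$,
\[
|\lambda_n\tau^n|+\|\jb v\,h_n\tau^n\|\le t^n\qquad(1\le n\le N).
\]
If $t\le1/10$ and $r_0$ is small, then $|\int h\,h^N\mu\,dv|\ge1/2$ and $\|S^N\|\le CN^2t^{N+1}$. This gives~\eqref{gev}. If $t>1/10$, then
\[
|\lambda^*-\lambda^N|\le C+\sum_{n=1}^Nt^n\le CN(10t)^{N+1},
\]
which gives~\eqref{gev} again. \qed

\end{document}
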